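# Multiphoton Bound States in the Continuum: A No-Go Theorem for Every Photon Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single Kerr mode coupled linearly to a bosonic continuum cannot hold an interaction-active photon pair at an energy available to two free photons. We prove that this obstruction holds for every photon number $N$ and at any coupling strength. Each eigenstate in the continuum of $N$ free photons is built from single-photon bound states and never activates the nonlinearity, and the interaction creates no singular continuous spectrum there. The bath may have any number of bands and gaps. For an integrable coupling spectrum the anharmonicity is arbitrary, and two-level atoms are included. The theorem extends to several nonlinear modes whose coupling spectrum has full rank. The energy restriction is necessary: for every $N\ge2$ we construct an exact interaction-active bound state in a continuum where only one photon is free.

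***Introduction—*** Can additional photons restore a confinement that is forbidden to a pair? Bound states in the continuum (BICs) are normalizable eigenstates that interference protects from radiating [1], and giant emitters realize them for one photon [2]. Chang showed that a single Kerr mode supports no interaction-active two-photon BIC when its spectral density has only isolated zeros [3]. That work left open the extension to higher excitation sectors and to several nonlinear modes.

Later work has mapped out the two-photon sector. Levy-Yeyati *et al.* solved it for a ladder emitter in a general bath, and found BICs when the coupling itself is nonlinear [4]. Lei, Li, and Lu found two-photon BICs in networks of Kerr modes that share one lead [5]. For larger photon numbers, the BICs of a Bragg chain of atoms in a linear waveguide have been classified [6], and bound states outside the continuum are known for a single emitter [7,8]. Multiparticle BICs also occur in lattices with interactions on every site [9,10]. In mathematical physics, Hübner and Spohn used a positive-commutator estimate to determine the spectrum of the weakly coupled spin-boson model, and applied the method to its rotating-wave version [11].

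The argument of Ref. [3] does not carry over to more photons. For a pair, the Kerr term has rank one, and the sign of one imaginary part settles the question. For three or more photons it has infinite rank. Band gaps may close all low-order decay channels, leaving a sum of $N$-photon emission processes that could cancel.

We show that they cannot cancel. We use asymptotic fields [12] and a reduction formula of the Lehmann–Symanzik–Zimmermann type [13], which is familiar in waveguide scattering [14]. Differentiating the emission amplitude with respect to the photon frequencies isolates one process, and causality then forces that process to vanish at all times. This is impossible in an interaction-active state. The use of analyticity is similar in spirit to Aks's theorem that scattering implies production [15].

***No-go theorem—*** Let $H=H_0+V(\hat n)$, with $\hat n=a^\dagger a$ and

$$
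H_0=\omega_0\hat n+\sum_\nu\int dk\,\Omega_{\nu k}b^\dagger_{\nu k}b_{\nu k}+a^\dagger b+b^\dagger a,
\qquad b=\sum_\nu\int dk\,g^*_{\nu k}b_{\nu k}. \tag{1}
$$

The coupling spectrum is $J(\omega)=\sum_\nu\int dk\,|g_{\nu k}|^2\delta(\omega-\Omega_{\nu k})$. We set $V(0)=V(1)=0$ and let $m\ge2$ be the first level with $V(m)\neq0$. The Kerr mode has $V(n)=Un(n-1)/2$ and $m=2$. We write $P_n$ for the projector onto $\hat n=n$, and allow the following nonlinearities.

- If $\int J\,d\omega<\infty$, then $V$ is either any real function or a hard core. A hard core means that $H$ is the compression of $H_0$ to $\hat n<m$. For $m=2$ this is a two-level atom.
- If $\int J\,d\omega=\infty$, as for pointlike coupling to an unbounded continuum, then $V$ is finite and $V(n)\ne V(n-1)$ for $n\geq m$. Every Kerr mode qualifies.

The one-photon Hamiltonian $h$ is fixed by the Green's function

$$
G(z)=\frac1{z-\omega_0-\Sigma(z)}=\int\frac{d\mu(\omega)}{z-\omega},
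\qquad \operatorname{Im}\Sigma(\omega+i0)=-\pi J(\omega). \tag{2}
$$

Continuum modes that never couple to $a$ propagate freely, and we discard them. The one-photon space is then $L^2(\mu)$, with $h$ acting as multiplication by $\omega$ and $a^\dagger|0\rangle$ represented by the function $1$. The atoms of $\mu$ are the single-photon bound states.

Let $\mathcal C$ be an open set on which $J$ is continuous and positive, for example the bands with isolated zeros and singularities removed. On $\mathcal C$ the absolutely continuous part of $\mu$ has density $\rho=J|G|^2$. The Hilbert transform preserves $L^2$, so $\Sigma(\omega+i0)$ is locally square integrable on $\mathcal C$, and hence $1/\rho$ is locally integrable there. The continuum of $N$ free photons is $N\mathcal C=\mathcal C+\dots+\mathcal C$.

We call a state $\xi$ *inactive* if

$$
a^m e^{-iH_0t}\xi=0\quad\text{for all real }t. \tag{3}
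$$

Inactive states form a closed subspace on which $H=H_0$. For an eigenstate of the Kerr model, Eq. (3) is equivalent to the condition $a^2\xi=0$ of Ref. [3]. We call a state *singular* if its spectral measure under $H$ has no absolutely continuous part. Every eigenstate is singular.

**Theorem 1.** *Suppose that either (A) the one-photon spectrum is bounded below, or (B) $\mathbb R\setminus\mathcal C$ is discrete. Then, for every $N$, each singular $N$-photon state with energy in $N\mathcal C$ is inactive. For $N\le m$, neither (A) nor (B) is needed.*

Case (A) covers every stable bath. Case (B) covers the idealized waveguide with linear dispersion. The no-go theorem of Ref. [3] is the statement for eigenstates at $N=m=2$.

***Emission operators—*** We work in the sectors with at most $N$ photons, where all the operators introduced in this section are bounded. For $f\in C_c^\infty(\mathcal C)$, define

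$$
f_t(\omega)=e^{i\omega t}f(\omega),\qquad \hat f(t)=\int f_t(\omega)\,d\omega .
$$

Let $c(f)$ annihilate the wave packet $u_f=\bar f/\rho$ in the absolutely continuous part of $L^2(\mu)$. This packet is normalizable because $1/\rho$ is locally integrable. Since $[c(f),a^\dagger]=\hat f(0)$, we have

$$
c(f)=\hat f(0)\,a+c_\perp , \tag{4}
$$

where $c_\perp$ commutes with $a$ and $a^\dagger$.

Let $\Delta F(n)=F(n+1)-F(n)$, and let $\delta_{m-1}$ be the indicator function of the level $m-1$. Define

$$
j_r=\begin{cases}(\Delta^rV)(\hat n)\,a^r,& V\text{ finite},\\[2pt]
-m\,(\Delta^{r-1}\delta_{m-1})(\hat n)\,a^{r-1}b,&\text{hard core},\end{cases} \tag{5}
$$

and $j=j_1$. From $aF(\hat n)=F(\hat n+1)a$ we obtain

$$
[c(f),H]=c(\omega f)+\hat f(0)\,j,\qquad [c(f),j_r]=\hat f(0)\,j_{r+1}. \tag{6}
$$

To check the first identity for a hard core, put $Q=a^\dagger bP_{m-1}$. Then $H$ is the restriction of $H_0-Q-Q^\dagger$ to $\hat n<m$, a subspace that $c(f)$ preserves. The extra term in the commutator is the part of $-c(f)Q$ in this subspace, namely $-\hat f(0)aQ=-\hat f(0)\,m\,bP_{m-1}$.

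Equation (5) gives two further properties.

(i) $\langle0|j_r=0$ for $r<m$. For an $m$-photon state $\xi$, $\langle0|j_m|\xi\rangle=0$ if and only if $j\xi=0$.

(ii) Every state $j\xi$ has at least $m-1$ photons in the mode $a$, so it has the form $a^{\dagger\,m-1}\eta$.

Write $j_r(t)=e^{iHt}j_re^{-iHt}$ and $c_t(f)=e^{iHt}c(f_t)e^{-iHt}$. By Eq. (6),

$$
\frac{d}{dt}c_t(f)=-i\hat f(t)\,j(t). \tag{7}
$$

Since $\hat f$ decays rapidly, the norm limits $c_\pm(f)=\lim_{t\to\pm\infty}c_t(f)$ exist. They annihilate outgoing and incoming photons, respectively.

**Lemma 1.** *A state $\xi$ is inactive if and only if $j(t)\xi=0$ for all $t$.*

*Proof.* For a hard core, $Q=-a^\dagger j/m$. Each of the two conditions says that $Q$ vanishes along the trajectory, in which case the linear and hard-core evolutions coincide.

For finite $V$, an inactive state is annihilated by $V$ and $j$ at all times. Conversely, let $\xi(t)=e^{-iHt}\xi$ satisfy $j\xi(t)=0$. Then $P_n\xi(t)=0$ whenever $V(n)\neq V(n-1)$, and in particular for $n=m$. It suffices to prove this for all $n\ge m$, because then $V\xi(t)=0$ and the evolution is linear. Only the case $\int J\,d\omega<\infty$ needs an argument.

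In that case the probability of $\hat n\ge m$ has derivative $2\operatorname{Im}\langle P_m\xi(t)|Q\xi(t)\rangle=0$, so it is constant. By Eq. (7), $c_t(f)\xi$ is also constant. Replacing $f$ by $f_{-t}$ gives $\|c(f)\xi(t)\|=\|c(f_{-t})\xi\|$. This tends to zero as $t\to\infty$, because the packet of $f_{-t}$ tends weakly to zero. With $\hat f(0)=1$, Eq. (4) gives

$$
aP_{n+1}=P_nc(f)-c_\perp P_n . \tag{8}
$$

Starting from $P_m\xi(t)=0$, we find $P_n\xi(t)\to0$ successively for all $n\geq m$. The constant probability is therefore zero. ∎

**Lemma 2.** *If $\Psi$ is singular, then $c_\pm(f)\Psi=0$.*

*Proof.* Let $u$ lie in the closed span of the packets $u_f$, and let $\xi$ have $N-1$ photons. Define

$$
W_t(u\otimes\xi)=e^{iHt}\,c^\dagger[e^{-iht}u]\,e^{-iHt}\xi ,
$$

where $c^\dagger[u]$ creates a photon in $u$, followed for a hard core by projection onto $\hat n<m$. Then $\|W_t\|\le\sqrt N$ and $W_t(u_f\otimes\xi)=c_t(f)^\dagger\xi$, so the strong limits $W_\pm$ exist. They intertwine $h\otimes1+1\otimes H$ with $H$. The former operator is absolutely continuous, because $h$ is so on these packets. Hence $c_\pm(f)^\dagger\xi$ lies in the absolutely continuous subspace of $H$ and is orthogonal to $\Psi$. ∎

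***Isolating one emission process—*** States with $N<m$ are trivially inactive, so let $k=N-m\ge0$. Let $\Psi$ be a singular $N$-photon state, and take $f_1,\dots,f_N\in C_c^\infty(\mathcal C)$. For $S\subset\{1,\dots,N\}$ put $\Phi_S(t)=\prod_{i\in S}c_t(f_i)\Psi$ and $\hat f_S=\prod_{i\in S}\hat f_i$. We differentiate with Eq. (7) and move the current to the left with Eq. (6). This gives

$$
\frac{d}{dt}\Phi_S=-i\sum_{\emptyset\ne S'\subset S}\hat f_{S'}(t)\,j_{|S'|}(t)\,\Phi_{S\setminus S'}(t).
$$

By Lemma 2, $\Phi_S(\pm\infty)=0$ for every nonempty $S$. Integrating from $-\infty$ and iterating, we obtain

$$
0=\sum_{(S_1,\dots,S_p)}(-i)^p\int_{t_1>\dots>t_p}d^pt\,\prod_{q=1}^p\hat f_{S_q}(t_q)\,
\langle0|j_{|S_1|}(t_1)\cdots j_{|S_p|}(t_p)|\Psi\rangle . \tag{9}
$$

The sum runs over all ordered partitions of $\{1,\dots,N\}$ into nonempty blocks. Equation (9) says that the amplitude for releasing all $N$ photons vanishes.

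In each term, the wave packets enter through $\prod_i\hat f_i(s_i)$, evaluated at the emission times $s_i=t_q$ for $i\in S_q$. Replacing $f$ by $if'$ multiplies $\hat f(s)$ by $s$ and does not enlarge the support of $f$. By linearity, Eq. (9) therefore remains true with any polynomial in the $s_i$ inserted. We insert

$$
\prod_{l>m}\ \prod_{i<l}(s_i-s_l). \tag{10}
$$

This vanishes unless each index $l>m$ is alone in its block. By property (i), the block $S_1$ must have at least $m\ge2$ elements. The surviving terms thus have $S_1=\{1,\dots,m\}$, with all the other photons emitted singly and earlier.

Set $t_1=s$ and $s_{m+l}=s-u_l$. The polynomial becomes $q(u)=\prod_lu_l^m\prod_{i<l}(u_l-u_i)$, and we find

$$
0=\int_{u_l>0}d^ku\;q(u)\int ds\;\hat f_{S_1}(s)\prod_{l=1}^k\hat f_{m+l}(s-u_l)\;A(u)\,e^{-iHs}\Psi , \tag{11}
$$

where $A(u)=\langle0|\,j_m\,T[\,j(-u_1)\cdots j(-u_k)]$ and $T$ places later times on the left.

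We next localize in energy. Fix $E=\epsilon_1+\dots+\epsilon_N$ with $\epsilon_i\in\mathcal C$, and choose $\delta>0$ such that the interval of radius $(N+1)\delta$ about each $\epsilon_i$ lies in $\mathcal C$. Countably many such intervals $(E-\delta,E+\delta)$ cover $N\mathcal C$. It therefore suffices to treat singular states with energy in one of them.

For $i\geq2$, let $f_i$ have unit integral and support in $(\epsilon_i-\delta,\epsilon_i+\delta)$. Let $f_1=1$ within $N\delta$ of $\epsilon_1$. The convolution $w=f_1*\dots*f_m$ then equals $1$ within $(k+1)\delta$ of $\epsilon_1+\dots+\epsilon_m$. Expanding each $\hat f_{m+l}$ in frequencies $\omega_l$, we see that the $s$ integral produces $2\pi\,w(H-\sum_l\omega_l)\Psi=2\pi\Psi$. Equation (11) reduces to

$$
\int d^ku\;y(u)=0,\qquad y(u)=q(u)\,A(u)\Psi\,\prod_{l=1}^k\theta(u_l)\,\hat f_{m+l}(-u_l), \tag{12}
$$

with $\theta$ the step function.

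The function $y$ is integrable. A small translation of $f_{m+l}$ by $\lambda_l$ multiplies $y$ by $e^{-i\lambda_lu_l}$ and preserves Eq. (12). The Fourier transform of $y$ therefore vanishes near the origin. Because $y$ is supported on $u_l\geq0$, this transform extends analytically in each variable to a half-plane and is continuous up to the real axis. Schwarz reflection, applied to one variable at a time, shows that it vanishes identically.

Thus $y=0$ almost everywhere. The factors $q$ and $\hat f_{m+l}$ are nonzero analytic functions, so $A(u)\Psi=0$ almost everywhere, and by continuity throughout $0<u_1<\dots<u_k$. The same holds for every time translate of $\Psi$. We conclude that

$$
\langle0|\,j_m\,e^{-iHv_1}\,j\,e^{-iHv_2}\,j\cdots e^{-iHv_k}\,j\,e^{-iHv}|\Psi\rangle=0 \tag{13}
$$

for all $v_1,\dots,v_k>0$ and all real $v$. For $k=0$, property (i) and Lemma 1 now show that $\Psi$ is inactive. This proves the theorem for $N=m$.

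***Baths bounded below—*** For $k\ge1$ we must remove the currents from Eq. (13). The following fact lets us do so one at a time.

**Lemma 3.** *Assume (A). An inactive state $\xi=a^{\dagger\,m-1}\eta$ with a definite photon number of at least $m$ is zero.*

*Proof.* Let $a_t=e^{iH_0t}ae^{-iH_0t}$, $K=[a_t,a^\dagger]=\int e^{-i\omega t}d\mu$, and $M=a^\dagger a_t$. From $a_ta^\dagger=M+K$ and $a_tM=(M+K)a_t$ we get

$$
0=a_t^m\,a^{\dagger\,m-1}\eta=\prod_{l=2}^m(M+lK)\;a_t\eta . \tag{14}
$$

For small $t$ we have $K\ne0$. On $p$-photon states, $M/K$ is then a sum of $p$ commuting idempotents, one for each photon, so its spectrum lies in $\{0,\dots,p\}$. Every factor $M+lK$ is therefore invertible, and $a_t\eta=0$ on an interval of times.

By (A), $a_t\eta$ extends analytically to a half-plane, so it vanishes for all $t$. The functions $e^{i\omega t}$ span $L^2(\mu)$, so every annihilation operator kills $\eta$. Since $\eta$ has at least one photon, it is zero. ∎

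Under (A), $H$ is bounded below in each sector. The same half-plane argument extends Eq. (13) to all real $v_1,\dots,v_k$. Let $\mathcal X_0=\{\Psi\}$, and let $\mathcal X_r$ consist of the states $je^{-iHt}\xi$ with $\xi\in\mathcal X_{r-1}$ and $t$ real. By Eq. (13), property (i), and Lemma 1, all states in $\mathcal X_k$ are inactive.

Suppose that all states in $\mathcal X_r$ are inactive, with $1\le r\le k$. They have $N-r\geq m$ photons, so property (ii) and Lemma 3 give $\mathcal X_r=\{0\}$. By Lemma 1, all states in $\mathcal X_{r-1}$ are then inactive. Descending to $r=0$ proves Theorem 1 in case (A).

***Gapless baths—*** In case (B), $N\mathcal C=\mathbb R$ for $N\ge2$, and we use induction on $N$. On the singular subspace define $L(f)=\int\hat f(t)j(t)\,dt$ for any $f\in C_c^\infty(\mathbb R)$. By Eq. (7) and Lemma 2, $L(f)=0$ when $f$ is supported in $\mathcal C$.

Suppose that the support of $f$ contains just one point $\lambda\notin\mathcal C$. The bounded function $e^{iHs}L(f)e^{-iHs}=L(f_{-s})$ then has a Fourier transform supported at one point, so it equals $e^{-i\lambda s}L(f)$. Thus $L(f)$ shifts energies by $-\lambda$ and maps singular states to singular states. A partition of unity extends the last statement to every $f$. Letting $\hat f$ approach a delta function shows that $\xi=j\Psi$ is singular whenever $\Psi$ is.

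By the induction hypothesis, $\xi$ is inactive. Lemma 1 and Eq. (7) then give $c(f)\xi=c_-(f)\xi$ for $f\in C_c^\infty(\mathcal C)$, and this vanishes by Lemma 2. Property (ii) gives $P_0\xi=0$, and Eq. (8) then gives $P_n\xi=0$ for all $n$. So $j$ annihilates every singular $N$-photon state, including $e^{-iHt}\Psi$. Lemma 1 completes the proof of Theorem 1. ∎

***Interaction-inactive BICs—*** An inactive eigenstate is an eigenstate of $H_0$. Let $B_i^\dagger$ create the single-photon bound states, with energies $\omega_i$. The eigenstates of $H$ at $E\in N\mathcal C$ are then exactly

$$
\Psi=\sum_{\omega_{i_1}+\dots+\omega_{i_N}=E}C_{i_1\dots i_N}\,B_{i_1}^\dagger\cdots B_{i_N}^\dagger|0\rangle,
\qquad a^m\Psi=0. \tag{15}
$$

They depend on the nonlinearity only through $m$. If $\mu$ has no singular continuous part, neither has $H_0$, so by Theorem 1 $H$ has none in $N\mathcal C$.

Each $B_i^\dagger$ has nonzero weight on $a$, so for $N\ge m$ no single product in Eq. (15) is annihilated by $a^m$. A BIC therefore needs two different products with the same energy, which requires at least three single-photon bound states.

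For example, a Kerr cavity or two-level atom attached to one site of a coupled-resonator waveguide with band $[-2,2]$ has two single-photon bound states [7,8]. Its $N$-photon spectrum in $(-2N,2N)$ is thus purely absolutely continuous for every $N\ge2$, every detuning, and every nonzero coupling.

The giant Kerr cavity of Ref. [3] falls under case (B). The Fock state $a^{\dagger N}|0\rangle$ with $N\ge2$ is orthogonal to all inactive states, so its spectral measure is absolutely continuous. Its survival amplitude tends to zero for every $U\ne0$, even when the cavity holds a single-photon BIC.

***Away from the $N$-photon continuum—*** The continuous spectrum also has branches in which some photons stay bound [4]. The theorem can fail on these branches when they lie outside $N\mathcal C$.

Couple the mode to two sites of a coupled-resonator waveguide, with $\Omega_k=-2\cos k$ and $g_k=g(1+e^{2ik})/\sqrt{2\pi}$. Then

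$$
J(\omega)=\frac{g^2\omega^2}{\pi\sqrt{4-\omega^2}},\qquad
\Sigma(z)=g^2\left(\frac{z^2}{\sqrt{z^2-4}}-z\right).
$$

For $\omega_0>4$ there is one bound state above the band, at $\omega_+>\omega_0$. We write $\mu=Z\delta_{\omega_+}+\mu'$, where $\mu'$ consists of the band and one bound state below it. Since $G(0)=-1/\omega_0$ is finite, $\rho=O(\omega^2)$ near zero, and $\int\omega^{-2}d\mu'<\infty$.

Fix $N\ge2$, and take $V(N)=U$ with $V(n)=0$ for $n<N$. For $N=2$ this is the Kerr mode. In the $N$-photon sector, $V$ is $U$ times the projector onto the constant function. Consider

$$
\Psi(\omega_1,\dots,\omega_N)=\frac1{E-\sum_i\omega_i},\qquad E=(N-1)\omega_+ . \tag{16}
$$

If all photons are at $\omega_+$, the denominator is $-\omega_+$. If exactly one photon has another frequency $\omega$, the denominator is $-\omega$. If $p\ge2$ photons have other frequencies, it is at least $(p-1)\omega_+-2p\ge\omega_+-4>0$. Hence $\Psi$ is normalizable.

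Moreover, $(E-H_0)\Psi=1$ and $V\Psi=U\Pi$, where $\Pi=\int\Psi\,d\mu^{\otimes N}$. Summing the three cases and using $G(0)=-1/\omega_0$ gives

$$
\Pi=-\frac{Z^N}{\omega_+}+NZ^{N-1}\left(\frac Z{\omega_+}-\frac1{\omega_0}\right)+r,
\qquad 0\le r\le\frac{1-Z^N}{\omega_+-4}.
$$

As $g\to0$, we have $Z\to1$ and $\omega_+\to\omega_0$, so $\Pi\to-1/\omega_0$. For small $g\ne0$ we can therefore choose $U=1/\Pi$. Then $\Psi$ is an exact eigenstate with $a^N\Psi\neq0$.

Its energy exceeds $2N$ and lies at the center of the branch $(N-1)\omega_++[-2,2]$. This branch belongs to the essential spectrum of $H$, because $V$ has rank one. The state is thus an interaction-active BIC, although $J$ has only one zero inside the band.

The mechanism is the frequency-selective protection of Ref. [3], made exact by a band gap. For $N=2$ the example shows that the no-go theorem of that work does not extend to the continuum of one bound and one free photon.

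***Several nonlinear modes—*** Now let modes $a_1,\dots,a_R$ couple linearly to the bath and to each other. Each has its own nonlinearity $V_\alpha$ of the kind allowed above. We assume a common $m$, and that the $V_\alpha$ are all finite or all hard cores. The quantities $J$, $G$, and $\mu$ become $R\times R$ matrices. A state is inactive if Eq. (3) holds for every $a_\alpha$.

**Theorem 2.** *Let $J$ be continuous and positive definite on $\mathcal C$. Assume either (B), or (A) together with the condition that no entry $G_{\alpha\beta}(z)$ vanishes identically. Then every singular $N$-photon state with energy in $N\mathcal C$ is inactive.*

*Proof.* The density $\rho=GJG^\dagger$ again has a locally integrable inverse on $\mathcal C$. Let $c_\alpha(f)$ annihilate the packet $\bar f\rho^{-1}e_\alpha$, where $e_\alpha$ is a unit coordinate vector. Then $[c_\alpha(f),a_\beta^\dagger]=\delta_{\alpha\beta}\hat f(0)$.

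Define $j_{\alpha,r}$ by Eq. (5), with $b_\alpha$ the part of $[a_\alpha,H_0]$ that does not contain $a_\alpha$. Equations (4)–(8) and properties (i) and (ii) hold for each $\alpha$, and $[c_\alpha(f),j_{\beta,r}]=0$ for $\beta\ne\alpha$. Lemma 2 is unchanged. Lemma 1 holds with the condition $j_\alpha(t)\xi=0$ for all $\alpha$, by the same proof applied to each mode.

In Eq. (9), only blocks whose packets carry a common label now contribute. We give the first $m$ packets the label $\alpha$ and the others arbitrary labels $\beta_1,\dots,\beta_k$. This yields Eq. (13) with the currents $j_{\alpha,m},j_{\beta_1},\dots,j_{\beta_k}$.

In Lemma 3, write $\xi=a_\beta^{\dagger\,m-1}\eta$. Equation (14) holds for each $\alpha$ with $K=[a_{\alpha,t},a_\beta^\dagger]$. This is nonzero on some interval of times, because $G_{\alpha\beta}\not\equiv0$. Hence $a_{\alpha,t}\eta=0$ for all $\alpha$ and $t$, so $\eta=0$. The descent through the sets $\mathcal X_r$ then proceeds as before. In case (B), the earlier argument applies to each $j_\beta\Psi$, using $c_\beta(f)$. ∎

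Positive definiteness holds, for example, for emitters at distinct points of an isotropic three-dimensional scalar field. There $J$ is a Gram matrix of linearly independent plane waves on a sphere. The condition cannot be dropped, since the networks of Ref. [5] have a rank-one $J$ and interaction-active BICs inside the band.

The condition on $G_{\alpha\beta}$ cannot be dropped either. Take two uncoupled systems, one binding a pair below its band and the other binding one photon above it. The product state can have its energy in $3\mathcal C$.

***Conclusion and outlook—*** The two-photon no-go theorem of Ref. [3] is the first case of a constraint that holds in every excitation sector. Where $N$ photons can propagate freely, a linearly coupled nonlinear mode creates neither bound states nor singular continuous spectrum. Under the hypotheses of Theorem 2, the same is true of several modes. Exact interacting confinement must therefore use an ingredient outside these hypotheses, such as an energy outside $N\mathcal C$ as in Eq. (16), radiation channels shared among modes [5], or a nonlinear coupling [4].

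Our argument gives no bound on decay rates. It does not cover hard cores with nonintegrable $J$, such as the pointlike atoms of Ref. [6]. For $N>m$ it also leaves out baths that have gaps and are unbounded in both directions. It remains open whether a single Kerr mode can support an interaction-active BIC in a branch with at least two, but fewer than $N$, free photons.
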